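\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rS}{\mathrm S}
\newcommand{\rR}{\mathrm R}

\begin{document}

\title[A short proof of the rarefied elliptic Bailey lemma]
{A short proof of the rarefied elliptic Bailey lemma and the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rarefied elliptic Bailey lemma, the operator star-triangle relation and the
associated Yang-Baxter equation are given a short self-contained proof.
The beta integral behind them is evaluated, for integer and half-integer discrete
variables at once, from the three-term theta function identity,
Liouville's theorem and the Poisson kernel.
\end{abstract}

\maketitle

\section{Introduction}

A Bailey lemma turns one hypergeometric identity into an infinite chain of them \cite{aar}.
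Spiridonov found a version for integrals \cite{spi:bailey}, based on his elliptic beta
integral \cite{spi:umn}, and the transform appearing in it was inverted in \cite{SW}.
Derkachov and Spiridonov \cite{DS} recognized this lemma as an operator star-triangle
relation and built from it a solution of the Yang-Baxter equation. The corresponding
lattice model is due to Bazhanov and Sergeev \cite{BS}.

The rarefied, or lens, elliptic gamma function \cite{BNY} has an additional discrete
argument. Its beta integral was evaluated by Kels \cite{kels} for integer discrete
variables, and in \cite{spi:rare,KY} also for half-integer ones. Taking this evaluation
as known, Spiridonov \cite{spi:main} obtained the rarefied Bailey lemma and a new
R-operator. Most of the work behind these results therefore lies in the beta integral.

Two ways of evaluating it are in use. Kels and Yamazaki \cite{KY} specialize a
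multivariate transformation, which they prove by determinants and a density argument.
The proofs in \cite{kels,spi:rare} follow \cite{spi:short} and start from a telescoping
difference equation with a specially chosen auxiliary function. In its recent
adaptation to a mirror integral \cite{CGS}, this method proceeds by meromorphic continuation
over deformed contours, uses a dense group of periods, and ends with a residue computation
for each of the two parities.

In this paper we prove the main results of \cite{spi:main}, the Bailey lemma \eqref{STR}
and the Yang-Baxter equation \eqref{RRR}, without quoting any integral evaluation.
We multiply the beta integrand by one term of the three-term theta function identity.
The product can be symmetrized in two ways, which shows that the normalized integral is
invariant under a half-step shift of its parameters. This shift exchanges the integer and
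half-integer cases, and the normalizing exponential of the gamma function drops out
of it because its exponent is a cubic polynomial. Liouville's theorem then makes the integral
a constant, and the Poisson kernel gives its value. The argument needs no auxiliary telescoping
function, residues, curved contours or genericity of the bases.

Several ingredients are borrowed. The double symmetrization is the device used by Rains for
ordinary elliptic gamma functions in the second proof of \cite[Theorem 6.1]{rains}.
Working with shifts by one base while the other base is small goes back to
\cite{spi:short}, see also \cite{rosengren}. The limit \eqref{unit} is known:
it is derived in \cite{spi:main} by an analysis of poles, and for $r=1$ it is the delta
function limit of the weights in \cite{BS}. The passage from the beta integral
to the Yang-Baxter equation follows \cite{DM,DS,spi:main}. Our contribution
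is the rarefied half-step identity \eqref{K} and the short route from it to the evaluation.

We now fix notation for the standard functions. For $|p|,|q|<1$ let
$(z;p)_\infty=\prod_{j\geq0}(1-zp^j)$ and
$$
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z;p,q)=\prod_{j,k\geq0}\frac{1-z^{-1}p^{j+1}q^{k+1}}{1-zp^jq^k}.
$$
Directly from the products, $\theta(pz;p)=\theta(1/z;p)=-z^{-1}\theta(z;p)$ and
\begin{gather}
\Gamma(qz;p,q)=\theta(z;p)\Gamma(z;p,q),\qquad \Gamma(z;p,q)\Gamma(pq/z;p,q)=1,
\label{std1}\\
\lim_{z\to1}(1-z)\Gamma(z;p,q)=\frac1{(p;p)_\infty(q;q)_\infty},\qquad
\Gamma(q;p,q)=\frac{(p;p)_\infty}{(q;q)_\infty}.
\label{std2}
\end{gather}
We use the three-term identity of Weierstrass in the form
\begin{equation}\label{W}
W(Z)+W(1/Z)=1,\qquad
W(Z)=\frac{\theta(AZ)\theta(BZ)\theta(CZ)\theta(ABC/Z)}
{\theta(Z^2)\theta(AB)\theta(AC)\theta(BC)},
\end{equation}
where all theta functions have one base $p$. To see it, note that $W(pZ)=W(Z)$ and that
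the poles of $W$ are simple and lie at fixed points of $Z\mapsto1/Z$ on $\C^\times/p^{\Z}$.
They cancel in the sum, which is therefore constant, and $Z=A$ gives the value $1$.

\section{Rarefied elliptic beta integral}

Fix an integer $r\geq1$ and $\tau,\sigma$ in the upper half-plane. Put
$p=e^{2\pi i\tau}$, $q=e^{2\pi i\sigma}$, $z=e^{2\pi iu}$ and
$\kappa=\frac12(p^r;p^r)_\infty(q^r;q^r)_\infty$. As in \cite{spi:main}, we take the
rarefied elliptic gamma function in the normalization of \cite{GK}: for $m\in\Z$,
\begin{gather}
\Gamma(u,m)=e^{\pi i\phi(u,m)}\,\Gamma(zp^m;p^r,pq)\,\Gamma(zq^{r-m};q^r,pq),
\label{def}\\
\phi(u,m)=\frac{m(m-r)}{2r}\Big(2u-\tau-\sigma+\frac{(2m-r)(\tau-\sigma-1)}3\Big).
\nonumber
\end{gather}
It is $r$-periodic in $m$. Indeed, the shift $m\to m+r$ adds
$m(2u-\tau-\sigma)+m^2(\tau-\sigma-1)$ to $\phi$ and multiplies the other two factors by
$$
\frac{\theta(zp^m;pq)}{\theta(zq^{-m};pq)}=(-z)^{-m}p^{-m(m-1)/2}q^{m(m+1)/2},
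$$
and these changes cancel.

We treat a pair $x=(u,m)$ as one \emph{point} of the group $\C\times(\frac12\Z/r\Z)$.
We write $\im x=\im u$ and call the class $\mu(x)$ of $m$ modulo $\Z$ the \emph{parity} of $x$.
Thus $\Gamma(x)$ is defined for points of parity $0$. A sign $\pm$ inside $\Gamma$ means the
product over both choices. Set
$$
\omega=\Big(\frac{\tau+\sigma}2,0\Big),\qquad h=\Big(\frac\sigma2,\frac12\Big).
$$
Let $X_\mu$ be the set of points of parity $\mu$ with $u\in[-\frac12,\frac12]$.
The symbol $\int_{X_\mu}dx$ stands for the integral over $u$ summed over the $r$ values of $m$.

Four properties of $\Gamma(x)$ will be used.
\begin{itemize}
\item[(a)] $\Gamma(x)\Gamma(2\omega-x)=1$. This follows from \eqref{std1}, since
$\phi(\tau+\sigma-u,r-m)=-\phi(u,m)$.
\item[(b)] $\Gamma(u+1,m)=e^{\pi im(m-r)/r}\,\Gamma(u,m)$. In particular, $2r$ is a period in $u$.
\item[(c)] The only poles with $\im x\geq0$ are at $u\in\Z$, $m=0$, and
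$(1-z)\Gamma(u,0)\to1/(2\kappa)$ as $u\to0$. To see this, take $0\leq m<r$ in \eqref{def}
and use \eqref{std2}. By (a), there are no zeros with $\im x<2\im\omega$.
\item[(d)] The ratio $\vartheta(x):=\Gamma(x+2h)/\Gamma(x)$ is entire. By \eqref{std1},
$$
\vartheta(x)=e^{\psi(x)}\theta(zp^m;p^r),\qquad
\psi(x)=\pi i\big(\phi(u+\sigma,m+1)-\phi(u,m)\big).
$$
Since $\phi$ is cubic in $(u,m)$, the polynomial $\psi$ has degree at most two.
By (a), $\vartheta(2\omega-2h-x)=\vartheta(x)$.
\end{itemize}

For points $a,b,c,x$ of equal parity define
$$
w(x;a,b,c)=\frac{\vartheta(a+x)\vartheta(b+x)\vartheta(c+x)\vartheta(a+b+c-x)}
{\vartheta(2x)\vartheta(a+b)\vartheta(a+c)\vartheta(b+c)}.
$$
Choose representatives in $\frac12\Z$ for the discrete components and insert (d).
The exponentials cancel, because every polynomial of degree at most two satisfies
\begin{multline*}
\psi(a+x)+\psi(b+x)+\psi(c+x)+\psi(a+b+c-x)\\
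=\psi(2x)+\psi(a+b)+\psi(a+c)+\psi(b+c).
\end{multline*}
What remains is the function $W(Z)$ of \eqref{W} with base $p^r$, where
$Z=e^{2\pi i(u+m\tau)}$ and $A,B,C$ are formed in the same way from $a,b,c$.
Hence $w$ is $1$-periodic in $u$, and
\begin{equation}\label{w}
w(x;a,b,c)+w(-x;a,b,c)=1.
\end{equation}

The beta integral of \cite{kels,spi:rare,KY} is the following statement.
\emph{Let $t_1,\dots,t_6$ be points of the same parity $\mu$ with $\im t_j>0$ and
$t_1+\dots+t_6=2\omega$. Then}
\begin{equation}\label{beta}
\kappa\int_{X_\mu}\frac{\prod_{j=1}^6\Gamma(t_j\pm x)}{\Gamma(\pm2x)}\,dx
=\prod_{1\leq j<l\leq6}\Gamma(t_j+t_l).
\end{equation}

To prove it, divide by the right-hand side, which is finite and nonzero by (c),
and write the claim as $F(t):=\int_{X_\mu}\rho(x;t)\,dx=1$. Let $t_j=(s_j,n_j)$,
with representatives chosen so that $\sum n_j=0$. The function $\rho$ is even in $x$. It is
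regular on $X_\mu$, since $1/\Gamma(\pm2x)=\Gamma(2\omega\pm2x)$. It is also $1$-periodic
in $u$: by (b), the shift $u\to u+1$ multiplies the numerator in \eqref{beta} by
$\prod_je^{\pi i(4n_j-2r)m/r}=1$ and the denominator by $e^{-8\pi im}=1$.

\medskip
\noindent\emph{Step 1: the half-step shift.} Put
$$
t'=(t_1+h,\,t_2+h,\,t_3+h,\,t_4-h,\,t_5-h,\,t_6-h)
$$
and assume that all $\im t_j'>0$. We show that $F(t)=F(t')$.

Let $x+y=-h$. Then $t_j'-y$ equals $t_j+x+2h$ for $j\leq3$ and $t_j+x$ for $j\geq4$,
while $-2y=2x+2h$. Using $\Gamma(\xi)\vartheta(\xi)=\Gamma(\xi+2h)$ seven times, we find that
$K:=\rho(x;t)\,w(x;t_1,t_2,t_3)$ equals
\begin{equation}\label{K}
K=\frac{\kappa}{N}\,\vartheta(t_1+t_2+t_3-x)\,
\frac{\prod_{j=1}^6\Gamma(t_j-x)\Gamma(t_j'-y)}{\Gamma(-2x)\Gamma(-2y)},
\end{equation}
where
$$
N=\prod_{j<l\leq3}\Gamma(t_j'+t_l')\prod_{j\leq3<l}\Gamma(t_j+t_l)
\prod_{4\leq j<l}\Gamma(t_j+t_l).
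$$
This expression is unchanged when we exchange $x$ with $y$, $t$ with $t'$, and the indices
$1,2,3$ with $4,5,6$. For $N$ this holds because $t_j+t_l=t_j'+t_l'$ when $j\leq3<l$.
For the theta factor it follows from (d), because
$$
(t_1+t_2+t_3-x)+(t_4'+t_5'+t_6'-y)=2\omega-2h.
$$
Consequently we also have $K=\rho(y;t')\,w(y;t_4',t_5',t_6')$.

The closed strip between the lines $\im x=0$ and $\im y=0$ is given by $\im x\leq0$, $\im y\leq0$.
In it the points $t_j-x$, $t_j'-y$, $2\omega+2x$ and $2\omega+2y$ all have positive imaginary part.
By (a), (c) and (d), $K$ is holomorphic there, and it is $1$-periodic.
So \eqref{w}, the evenness of $\rho$ and Cauchy's theorem give
$$
F(t)=2\int_{x\in X_\mu}K\,dx=2\int_{y\in X_{\mu+1/2}}K\,dy=F(t').
$$

\medskip
\noindent\emph{Step 2: independence of the parameters.} Fix $\sigma$ and regard
$\tau=\sum s_j-\sigma$ as a function of $s$. Then $F=F(s,n)$ is holomorphic in $s$ on the
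convex domain
$$
\Omega=\Big\{s\in\C^6:\ \im s_j>0,\ \sum\im s_j>\im\sigma\Big\}.
$$
The vector $n$ runs over the lattice $\Lambda$ of vectors in $\Z^6\cup(\Z+\frac12)^6$ with sum zero.
The permutations of $\frac12(1,1,1,-1,-1,-1)$ generate $\Lambda$, since their differences
include all the vectors $e_j-e_l$, where $e_j$ is the standard basis.
As $F$ is symmetric in the $t_j$, Step 1 gives
\begin{equation}\label{lattice}
F(s+\sigma\nu,n+\nu)=F(s,n),\qquad\nu\in\Lambda,
\end{equation}
whenever all $\im s_j$ exceed a bound depending on $\nu$.

Take $\nu=r(e_j-e_l)$, which does not change $n$ modulo $r$. If the imaginary parts of $s$ are
large, the function $\zeta\mapsto F(s+\zeta(e_j-e_l),n)$ is holomorphic near the strip
$0\leq\im\zeta\leq r\im\sigma$. It has the period $2r$ by (b) and the period $r\sigma$
by \eqref{lattice}, so it is constant by Liouville's theorem. Thus
$\partial F/\partial s_j=\partial F/\partial s_l$ on an open subset of $\Omega$, and hence on all of
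$\Omega$. So $F$ depends on $s$ only through $\tau$. Now \eqref{lattice} with $\nu=-n$ shows
that $F$ does not depend on $n$, first for large $\im\tau$ and then, by analyticity, for all $\tau$.

\medskip
\noindent\emph{Step 3: the value of the constant.} Let $\delta=(i\varepsilon,0)$ with
$\varepsilon>0$, and let $y=(v,k)\in X_\mu$ with $0<|v|<\frac12$.
If continuous functions $f_\varepsilon$ tend to $f$ uniformly on $X_\mu$, then
\begin{equation}\label{unit}
\lim_{\varepsilon\to0}\frac\kappa{\Gamma(2\delta)}\int_{X_\mu}
\frac{\Gamma(\delta\pm y\pm x)}{\Gamma(\pm2x)}f_\varepsilon(x)\,dx=\frac{f(y)+f(-y)}2.
\end{equation}
Indeed, $1/\Gamma(2\delta)\to0$, so by (c) the kernel tends to zero uniformly outside any
neighbourhood of the two points $x=\pm y$. Near $x=y$ it equals, again by (c),
$$
\frac12\cdot\frac{1-\lambda^2}{|1-\lambda e^{2\pi i(u-v)}|^2}\cdot G(\varepsilon,u),
\qquad\lambda=e^{-2\pi\varepsilon},
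$$
where $G$ is continuous and $G(0,v)=\Gamma(\pm2y)/\Gamma(\pm2y)=1$. The middle factor is the
Poisson kernel, so this neighbourhood contributes $f(y)/2$. The kernel is even in $x$,
so the point $-y$ contributes $f(-y)/2$.

By Step 2 we may compute $F$ with all $n_j=0$. Take $t_{1,2}=\delta\pm y$ with $y=(\frac14,0)$, and
$t_3=\dots=t_6=c:=\big(\frac14(\tau+\sigma)-\frac12i\varepsilon,0\big)$.
The right-hand side of \eqref{beta} is then
$\Gamma(2\delta)\,\Gamma(c+\delta\pm y)^4\,\Gamma(2c)^6$.
Apply \eqref{unit} to $f_\varepsilon(x)=\Gamma(c\pm x)^4$. Since $2c\to\omega$, we get
$F=\Gamma(\omega)^{-6}$, and this equals $1$ by (a). Formula \eqref{beta} is proved.

\section{The rarefied elliptic Bailey lemma}

For a point $a$ with $\im a>0$ and a continuous function $f$ on $X_\mu$, the transform
of \cite{spi:main} is
$$
[M(a)f](x)=\frac\kappa{\Gamma(2a)}\int_{X_\mu}
\frac{\Gamma(a\pm x\pm x')}{\Gamma(\pm2x')}f(x')\,dx',
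$$
where $\mu(x)=\mu+\mu(a)$ and $|\im x|<\im a$. In the notation of that paper it is $M(s,n)$
with $a=(s,n)$. Let $D(a;y)$ be the operator of multiplication by
$$
D(a;y,x)=\Gamma(\omega-a\pm y\pm x),\qquad\mu(x)+\mu(y)=\mu(a).
$$
By (a), $D(-a;y)D(a;y)=1$. One calls $(\alpha,\beta)$ a Bailey pair with respect to $b$ if
$\beta=M(b)\alpha$.

The Bailey lemma reads as follows.
\emph{Let $\im a>0$, $\im b>0$, $\im(\omega-a-b\pm y)>0$ and $\mu(y)=\mu+\mu(a)$.
On continuous functions on $X_\mu$ one has the star-triangle relation
\begin{equation}\label{STR}
M(a)\,D(a+b;y)\,M(b)=D(b;y)\,M(a+b)\,D(a;y),
\end{equation}
both sides being evaluated at any $x$ of parity $\mu+\mu(a+b)$ with $|\im x|<\im a$.
Consequently, if $(\alpha,\beta)$ is a Bailey pair with respect to $b$, then
$$
\alpha'=D(a;y)\alpha,\qquad\beta'=D(-b;y)M(a)D(a+b;y)\beta
$$
is a Bailey pair with respect to $a+b$.}

For the proof, apply the left-hand side of \eqref{STR} to $f(x'')$ and let $x'$ be the
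intermediate variable. The integrand is continuous on a compact set, so we may integrate over $x'$
first. This integral is \eqref{beta} with the six points
$$
a\pm x,\qquad b\pm x'',\qquad\omega-a-b\pm y.
$$
They have positive imaginary parts, common parity $\mu+\mu(b)$, and sum $2\omega$. Therefore
\begin{multline*}
\kappa\int_{X_{\mu+\mu(b)}}
\frac{\Gamma(a\pm x\pm x')\,D(a+b;y,x')\,\Gamma(b\pm x'\pm x'')}
{\Gamma(2a)\Gamma(2b)\Gamma(\pm2x')}\,dx'\\
=D(b;y,x)\,\frac{\Gamma(a+b\pm x\pm x'')}{\Gamma(2a+2b)}\,D(a;y,x''),
\end{multline*}
where we used $\Gamma(2\omega-2a-2b)=1/\Gamma(2a+2b)$. Multiplying by
$\kappa f(x'')/\Gamma(\pm2x'')$ and integrating over $X_\mu$ gives \eqref{STR}.
Multiplying \eqref{STR} by $D(-b;y)$ gives $\beta'=M(a+b)\alpha'$.

For other values of the parameters the operators are defined, as in \cite{spi:main}, by analytic
continuation, and \eqref{STR} persists by the identity theorem.

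We add the inversion relation of \cite{spi:main}, although it is not needed for the
Yang-Baxter equation. For $\im a\leq0$ the contour in $[M(a)f](x)$ has to pass below the poles of
$\Gamma(a\pm x-x')$ and above those of $\Gamma(a\pm x+x')$. The weight
$1/\Gamma(\pm2x')=\Gamma(2\omega+2x')/\Gamma(2x')$ is entire by \eqref{std1} and \eqref{def}.
\emph{Let $f$ be holomorphic near $X_\mu$, and let $x=(v,k)\in X_\mu$ with $0<|v|<\frac12$.
Let $b=(s,n)$, where $\im s>0$ and $2s,\,2s\pm2v\notin\Z+\Z_{\geq0}\tau+\Z_{\geq0}\sigma$,
so that the contour of $M(-b)$ is not pinched. Then}
\begin{equation}\label{inv}
[M(-b)M(b)f](x)=\frac{f(x)+f(-x)}2.
\end{equation}

To see this, note first that $\beta=M(b)f$ is holomorphic in the strip $|\im x'|<\im b$.
It extends across the boundary points $x'=\pm b\pm x$. Indeed, as $x'$ tends to one of them,
two poles of the integrand reach the segment at the distinct interior points $\pm v$,
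and the segment can be bent away from them. So the contour of $M(-b)$ can be drawn in the
domain of $\beta$.

Now take \eqref{STR} with $a=\delta-b$, a small $\delta=(i\varepsilon,0)$ and a generic real $y$.
It holds for $0<\im b<\varepsilon$, and we continue it in $b$. The right-hand side needs no
deformation. On the left only the outer contour moves, and it must also separate the poles of
$D(\delta;y,x')$. Its integrand is $1$-periodic, as $\rho$ is. The contour can stay in the strip,
because the poles to be kept above it have imaginary part greater than $-\im b$, and
symmetrically for those to be kept below. For the given $b$ and all small $\varepsilon$ we may
replace it by one fixed contour in the domain of $\beta$, on which $D(\delta;y,x')\to1$ uniformly.
Thus the left-hand side tends to $[M(-b)\beta](x)$ as $\varepsilon\to0$. By \eqref{unit} and
$D(b;y)D(-b;y)=1$, the right-hand side tends to $\frac12(f(x)+f(-x))$. This proves \eqref{inv}.

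\section{The Yang-Baxter equation}

Let $\mathbf a=(a_1,\dots,a_6)$ be six points. Consider continuous functions $f(x_1,x_2,x_3)$ on
$X_{\mu_1}\times X_{\mu_2}\times X_{\mu_3}$, where
\begin{equation}\label{parity}
\mu_1+\mu_2=\mu(a_2-a_3),\qquad\mu_2+\mu_3=\mu(a_4-a_5).
\end{equation}
Write $M_j$ for $M$ acting on $x_j$, and $D_{jl}(a)$ for multiplication by $D(a;x_j,x_l)$. Put
\begin{gather*}
\rS_1=M_1(a_1-a_2),\qquad\rS_3=M_2(a_3-a_4),\qquad\rS_5=M_3(a_5-a_6),\\
\rS_2=D_{12}(a_2-a_3),\qquad\rS_4=D_{23}(a_4-a_5).
\end{gather*}
Products are read from right to left, and after each letter $\rS_j$ the entries $a_j$ and $a_{j+1}$
of $\mathbf a$ are exchanged. Each letter preserves the conditions \eqref{parity}, which say
exactly that $\rS_2$ and $\rS_4$ are defined.

Call a word in the $\rS_j$ \emph{regular} if the argument $c$ of each letter satisfies
$0<\im c<\im\omega$. Such a word is a bounded operator between spaces of continuous functions.
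Inside a regular word one may use the relations
\begin{equation}\label{braid}
\rS_j\rS_l=\rS_l\rS_j\quad(|j-l|>1),\qquad\rS_j\rS_{j+1}\rS_j=\rS_{j+1}\rS_j\rS_{j+1}.
\end{equation}
The first holds because the two letters act on different variables or are both multiplications.
In the second, the arguments on the left are $a_{j+1}-a_{j+2}$, $a_j-a_{j+2}$, $a_j-a_{j+1}$,
and those on the right are the same in reverse order, so it is \eqref{STR} with real $x$ and $y$.
Both moves only permute the arguments, so they keep the word regular.

The R-operators of \cite{spi:main} are $\rR_{12}=\rS_2\rS_1\rS_3\rS_2$ and
$\rR_{23}=\rS_4\rS_3\rS_5\rS_4$. Explicitly,
$$
\rR_{12}(a_1,a_2|a_3,a_4)=D_{12}(a_1-a_4)\,M_1(a_1-a_3)\,M_2(a_2-a_4)\,D_{12}(a_2-a_3),
$$
and $\rR_{23}$ is the same operator acting on $x_2,x_3$. Each of them exchanges two neighbouring
pairs of entries of $\mathbf a$.

\emph{Suppose that $0<\im(a_j-a_l)<\im\omega$ whenever $j<l$ belong to different pairs among
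$\{1,2\}$, $\{3,4\}$, $\{5,6\}$. Then}
\begin{multline}\label{RRR}
\rR_{23}(a_1,a_2|a_3,a_4)\,\rR_{12}(a_1,a_2|a_5,a_6)\,\rR_{23}(a_3,a_4|a_5,a_6)\\
=\rR_{12}(a_3,a_4|a_5,a_6)\,\rR_{23}(a_1,a_2|a_5,a_6)\,\rR_{12}(a_1,a_2|a_3,a_4).
\end{multline}
The hypothesis defines a nonempty open set, and it says precisely that the word on the left is
regular. Outside this set \eqref{RRR} is understood by analytic continuation.

For the proof, put $U=\rS_4\rS_3\rS_2\rS_1$ and $V=\rS_5\rS_4\rS_3\rS_2$.
Commuting $\rS_2\rS_1$ past $\rS_5\rS_4$ gives $\rR_{23}\rR_{12}=UV$.
Commutations and one cubic move from \eqref{braid} give
$$
V\rS_{j+2}=\rS_{j+1}V,\qquad U\rS_{j+1}=\rS_jU,\qquad j=1,2,3.
$$
So a letter passing through $UV$ from right to left has its index lowered by two, and
$$
\rR_{23}\rR_{12}\rR_{23}=UV\,\rS_4\rS_3\rS_5\rS_4=\rS_2\rS_1\rS_3\rS_2\,UV
=\rR_{12}\rR_{23}\rR_{12}.
$$

Finally, let $\PP_{jl}$ exchange $x_j$ and $x_l$. Write
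$a_{2j-1}=\frac12(u_j+g_j)$ and $a_{2j}=\frac12(u_j-g_j)$, using representatives of the
discrete components. Let $\rR_{jl}$ be the R-operator acting on $x_j,x_l$, and put
$$
\mathbb R_{jl}(u_j-u_l)=\PP_{jl}\,\rR_{jl}(a_{2j-1},a_{2j}|a_{2l-1},a_{2l}).
$$
For fixed $g_j,g_l$ this depends only on $u_j-u_l$. Moving all the permutations in \eqref{RRR}
to the left and cancelling $\PP_{23}\PP_{12}\PP_{23}=\PP_{12}\PP_{23}\PP_{12}$, we obtain the
Yang-Baxter equation in its usual form,
\begin{multline*}
\mathbb R_{12}(u_1-u_2)\,\mathbb R_{13}(u_1-u_3)\,\mathbb R_{23}(u_2-u_3)\\
=\mathbb R_{23}(u_2-u_3)\,\mathbb R_{13}(u_1-u_3)\,\mathbb R_{12}(u_1-u_2),
\end{multline*}
where each spectral variable has a continuous and a discrete component.

\end{document}
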